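\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dH}{\,d\mathcal H^{n-1}}

\begin{document}

\title[The optimal second order range for $p\ge 4/3$]{Global second order regularity for the vectorial $p$-Laplacian: the optimal range for $p\ge 4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve the system $-\dv(|Du|^{p-2}Du)=f$ with homogeneous Dirichlet or Neumann conditions. We prove that $|Du|^{\gamma-1}Du\in W^{1,2}(\Omega)$ in the whole optimal range $\gamma>(p-1)/2$ whenever $p\ge4/3$, in every dimension. This was known for $p\ge 3/2$. For $13/12\le p<4/3$ we reach every $\gamma>1/6$. The source need only belong to a space with critical scaling, and a sharp estimate survives at the limiting exponent. We also show that $4/3$ is the exact limit of pointwise arguments based on homogeneous test fields depending on $Du$.
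\end{abstract}

\maketitle

\section{Introduction}

Let $n,N\ge2$, let $p>1$, and let $\Omega\subset\R^n$ be a bounded Lipschitz domain. This paper concerns weak solutions $u:\Omega\to\R^N$ of
\begin{equation}\label{sys}
-\dv(|Du|^{p-2}Du)=f\quad\text{in }\Omega,
\end{equation}
subject to one of the boundary conditions
\begin{equation}\label{bc}
u=0\ \text{ on }\partial\Omega\qquad\text{or}\qquad \frac{\partial u}{\partial\nu}=0\ \text{ on }\partial\Omega .
\end{equation}
We write $\sigma=|Du|^{p-2}Du$ for the stress field, and ask for which $\gamma>0$
\begin{equation}\label{goal}
|Du|^{\gamma-1}Du\in W^{1,2}(\Omega).
\end{equation}
For $\gamma\le(p-1)/2$ this fails even with smooth data (see Section~\ref{sharp}).

The exponent $\gamma=p-1$ was treated by Cianchi and Maz'ya \cite{CM19}, and for $p>4-2\sqrt2$ by Balci, Cianchi, Diening and Maz'ya \cite{BCDM}. General exponents are the subject of the main theorem of Sciunzi, Spadaro and Vuono \cite{SSV}. They assume that
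\begin{equation}\label{old}
\partial\Omega\in W^2L^{n-1,1}\ \ (W^2L\log L\text{ if }n=2),\qquad f\in W^{1,1}(\Omega)\cap L^\ell(\Omega),\ \ \ell>n .
\end{equation}
They obtain \eqref{goal} for $\gamma>(p-1)/2$ if $p\ge3/2$, and for $\gamma>(p-h(p))/2$ if $p<3/2$, where
\[
h(p)=\frac{(2-p)\bigl(p+1+2\sqrt{2(p-1)}\bigr)}{(3-p)^2}<1 .
\]
The loss below $p=3/2$ comes from a sharp algebraic inequality of \cite{BCDM}. We show that down to $p=4/3$ there is in fact no loss. Set
\begin{equation}\label{gamma0}
\gamma_0(p)=\begin{cases}(p-1)/2&\text{if }p\ge 4/3,\\ 1/6&\text{if }13/12\le p<4/3,\\ (p-h(p))/2&\text{if }1<p<13/12.\end{cases}
\end{equation}

We also weaken both assumptions in \eqref{old}. The boundary enters through the isocapacitary function $\mathcal K_\Omega$ of its curvature, recalled in Section~\ref{prel}. The source, always extended by zero outside $\Omega$, is measured in a space $Y_r$ determined by
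\[
r=\frac{2\gamma}{p-1}>1 .
\]
If $r\ge2$, then $Y_r=L^{nr/(n+r-2)}$, except that for $n=2<r$ we take $Y_r=L^\ell$ with any fixed $\ell>2$. If $1<r<2$, put $\theta=2/r-1$. Then $Y_r$ is the Haj\l asz space of those $f$ for which some $G\in L^r(\R^n)$ satisfies
\begin{equation}\label{haj}
|f(x)-f(y)|\le|x-y|^\theta\bigl(G(x)+G(y)\bigr)\quad\text{for a.e. }x,y\in\R^n,
\end{equation}
with norm $\inf\|G\|_{L^r}$.

\begin{theorem}\label{main}
Let $\gamma>\gamma_0(p)$, and let $\Omega$ be a bounded Lipschitz domain with $\partial\Omega\in W^{2,1}$. There is $c_0>0$, depending only on $n,N,p,\gamma$ and on the diameter and Lipschitz characteristic of $\Omega$, with the following property. If
\begin{equation}\label{small}
\lim_{\rho\to0^+}\mathcal K_\Omega(\rho)<c_0
\end{equation}
and $u$ is a weak solution of \eqref{sys}--\eqref{bc} with $f\in Y_r$, then \eqref{goal} holds and
\begin{equation}\label{est}
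\bigl\||Du|^{\gamma-1}Du\bigr\|_{W^{1,2}(\Omega)}\le C\|f\|_{Y_r}^{\gamma/(p-1)},
\end{equation}
with $C$ independent of $u$ and $f$.
\end{theorem}

Under \eqref{old} the limit in \eqref{small} is zero and $f\in Y_r$ for every $r>1$ (Remark~\ref{incl}). Hence Theorem~\ref{main} contains \cite[Theorem 1.1]{SSV}. It enlarges the range of $\gamma$ for every $p\in[13/12,3/2)$, because $(p-h(p))/2\ge3-2\sqrt2>1/6$. In particular:

\begin{corollary}
Assume \eqref{old} and $p\ge4/3$. Then \eqref{goal} holds for every $\gamma>(p-1)/2$, and this range is optimal.
\end{corollary}

No condition on the curvature is needed in the convex case.

\begin{theorem}[Convex domains]\label{convex}
Let $\Omega$ be a bounded convex domain and $\gamma>\gamma_0(p)$. Then \eqref{goal} and \eqref{est} hold for every weak solution with $f\in Y_r$.
\end{theorem}

At $\gamma=(p-1)/2$ the integral $\int|\sigma|^{-1}|D\sigma|^2$ may diverge. The next result is a sharp substitute, and it controls the set where the gradient is small.

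\begin{theorem}\label{endpoint}
Let $p\ge4/3$, and let $\Omega$ be convex or as in Theorem~\ref{main} with $\gamma=p-1$. If $u$ is a weak solution with $f\in BV(\Omega)\cap L^2(\Omega)$, then
\begin{equation}\label{level}
\int_{\{|\sigma|<\lambda\}}|D\sigma|^2\,dx\le C\lambda\bigl(\|f\|_{BV(\Omega)}+\|f\|_{L^2(\Omega)}\bigr)\qquad\text{for all }\lambda>0 .
\end{equation}
If in addition $|f|\ge\tau>0$ a.e.\ in $\Omega$, then $|\{|Du|<\lambda\}|\le C(f,\tau)\,\lambda^{p-1}$. In particular $|Du|^{-s}\in L^1(\Omega)$ for every $0<s<p-1$.
\end{theorem}

In \cite{SSV} the last conclusion is obtained under a sign condition on $f$, and for $p<3/2$ only when $s<p-2+h(p)$.

The earlier proofs test the differentiated system with $Du$ times a function of $|Du|$. We multiply this test field by
\begin{equation}\label{Phi}
\Phi_0=\det\Bigl(I-\frac23\,\frac{Du^TDu}{|Du|^2}\Bigr)^{-1/2}.
\end{equation}
This factor is constant for a single equation, but for systems it detects how far $Du$ is from having rank one. For $p=4/3$ it is the volume density of the metric $A^{-1}$, where $A=I+(p-2)Du^TDu/|Du|^2$. When $f$ is constant, our pointwise inequality then says that $|\sigma|$ is subharmonic for this metric on $\{Du\ne0\}$.

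We briefly describe related work. For a single equation the range $\gamma>(p-1)/2$ goes back to \cite{DS}, and to \cite{MMS} up to the boundary. Local estimates for systems are in \cite{MMSV}; see also \cite[Remark 1.3]{ISSV}. Fractional sources were considered by Brasco and Santambrogio \cite{BS}. Recently Kim \cite{Kim} found the critical Besov conditions for $1<r<2$, together with boundary estimates, the critical H\"older case and a Dini-weighted estimate for bounded $BV$ data. The space $Y_r$ contains all the Besov spaces $B^\theta_{b,d}$ with $b\ge r$ and $d\le b$. Kim also uses the Gram matrix of $Du$, in an estimate for homogeneous systems. Our treatment of the boundary and our approximation scheme follow \cite{CM19,ACCFM,SSV}.

One would expect \eqref{goal} for all $p>1$ and all $\gamma>(p-1)/2$. We neither prove nor disprove this when $1<p<4/3$ and $\gamma\le\gamma_0(p)$. Proposition~\ref{barrier} shows that no other homogeneous test field depending on $Du$ can give the full range for $p<4/3$ through a pointwise inequality.

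Section~\ref{prel} collects the tools, including the new algebraic inequality. Theorems~\ref{main} and~\ref{convex} are proved in Section~\ref{second}, and Theorem~\ref{endpoint} in Section~\ref{inverse}. Section~\ref{sharp} discusses sharpness.

\section{Notation and preliminary results}\label{prel}

\subsection*{Notation}
The columns of an $N\times n$ matrix field $\Psi$ are denoted by $\Psi_i$, and $\dv\Psi=\sum_i\partial_i\Psi_i$. Norms of vectors and tensors are Euclidean. The letters $c$ and $C$ denote positive constants that may change from line to line.

A weak solution is a map $u\in W^{1,p}_0(\Omega)$ in the Dirichlet case, or $u\in W^{1,p}(\Omega)$ in the Neumann case, such that $\int_\Omega\sigma:D\psi=\int_\Omega f\cdot\psi$ for all $\psi$ in the same space. It is understood that $f\in L^{p_*}(\Omega)$, where $p_*=np/(np-n+p)$ if $p<n$ and $p_*>1$ is arbitrary otherwise. This only serves to give a meaning to the definition: the $L^{p_*}$ norm does not appear in \eqref{est} or \eqref{level}. In the Neumann case $f$ has mean zero, and we normalize solutions to have mean zero. Weak solutions are then unique.

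\subsection*{Setting of the problem}
The Lipschitz characteristic $(L_\Omega,R_\Omega)$ records that, near each of its points and at scale $R_\Omega$, the boundary is the graph of an $L_\Omega$-Lipschitz function. We write $\partial\Omega\in W^{2,1}$ if these functions belong to $W^{2,1}$. Let $\mathcal B$ be the weak second fundamental form, with the sign for which $\mathcal B\ge0$ on convex domains, and set
\[
\mathcal K_\Omega(\rho)=\sup_{x\in\partial\Omega,\ E\subset B_\rho(x)}\frac{\int_{\partial\Omega\cap E}|\mathcal B|\dH}{\operatorname{cap}(B_\rho(x),E)} .
\]

\begin{remark}\label{incl}
By \cite[Lemma 2.2]{SSV} and the absolute continuity of the norms in \eqref{old}, that assumption gives $\mathcal K_\Omega(0^+)=0$. For $r\ge2$ it clearly gives $f\in Y_r$.

Let $1<r<2$. Condition \eqref{haj} characterizes the Triebel--Lizorkin space $F^\theta_{r,\infty}$ \cite{Yang}, which contains $W^{\theta,r}(\R^n)$. Suppose that $f\in BV(\Omega)\cap L^\ell(\Omega)$ with $\ell>2$. Then H\"older's inequality gives $\|f(\cdot+y)-f\|_{L^r(\R^n)}\le C|y|^\vartheta$, where $1/r=\vartheta+(1-\vartheta)/\ell$. As $\vartheta>\theta$, we get $f\in Y_r$.

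Since $\theta<1/r$, multiplication by $1_\Omega$ is bounded on $F^\theta_{r,\infty}$ \cite[\S13]{FJ}. Thus $Y_r$ imposes no boundary condition on $f$, and it contains $C^{0,\theta}(\overline\Omega)$ and the Besov spaces mentioned above. Finally, $\|f\|_{L^1}\le C\|f\|_{Y_r}$, as one sees by taking $y\notin\Omega$ in \eqref{haj}.
\end{remark}

The first lemma is the local trace inequality of \cite[Section 6]{ACCFM} (see \cite[Lemma 2.3]{SSV}), summed over a partition of unity. The second follows from the main theorems of Antonini \cite{Ant}; its convex case is classical.

\begin{lemma}\label{trace}
Let $\Omega$ be a bounded smooth domain and $0<\rho\le R_\Omega$. For $v\in W^{1,2}(\Omega)$,
\[
\int_{\partial\Omega}|\mathcal B|v^2\dH\le64(1+L_\Omega)^4\,\mathcal K_\Omega(\rho)\int_\Omega\bigl(|\nabla v|^2+C(n)\rho^{-2}v^2\bigr)dx .
\]
\end{lemma}

\begin{lemma}\label{approx}
Let $\Omega$ be a bounded Lipschitz domain. There are smooth domains $\Omega_m\supset\overline\Omega$ converging to $\Omega$ in the Hausdorff distance and in measure, whose diameters and Lipschitz characteristics are controlled by those of $\Omega$. If $\partial\Omega\in W^{2,1}$, they can be chosen so that
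\[
\lim_{\rho\to0^+}\limsup_{m\to\infty}\mathcal K_{\Omega_m}(\rho)\le\hat c\lim_{\rho\to0^+}\mathcal K_\Omega(\rho),
\]
with $\hat c$ depending only on $n$ and on the diameter and Lipschitz characteristic of $\Omega$. If $\Omega$ is convex, they can instead be chosen convex.
\end{lemma}

The constants in the Sobolev, Poincar\'e and extension inequalities on $\Omega_m$ are then bounded uniformly in $m$. The next lemma is a standard truncation estimate, which we prove for completeness.

\begin{lemma}\label{weakL1}
Every weak solution satisfies $|\{|\sigma|>T\}|\le C\|f\|_{L^1}/T$ for all $T>0$.
\end{lemma}

\begin{proof}
By homogeneity let $\|f\|_{L^1}=1$. Let $k>0$ and $e\in\R^N$, with $e=0$ in the Dirichlet case. Testing with $(u-e)\min\{1,k/|u-e|\}$ gives $\int_{\{|u-e|<k\}}|Du|^p\le k$. So it suffices to find $e$ such that
\begin{equation}\label{tail}
|\{|u-e|\ge k\}|\le Ck^{1-p}\quad\text{for all }k\ge C,
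\end{equation}
since then $|\{|Du|>k\}|\le Ck^{1-p}$ for all $k>0$.

Apply Poincar\'e's inequality to $\min\{|u-e|,k\}$. In the Dirichlet case this gives \eqref{tail}. In the Neumann case it gives, for all $e$ and $k$,
\begin{equation}\label{prod}
|\{|u-e|\le k/2\}|\cdot|\{|u-e|\ge k\}|\le Ck^{1-p}.
\end{equation}
Let $k_0$ be the infimum of the radii of balls $B\subset\R^N$ with $|\{u\in B\}|\ge|\Omega|/2$. If $k_0>0$, a covering argument yields $e'$ with $|\{|u-e'|\le k_0/4\}|\ge c(N)|\Omega|$. Also $|\{|u-e'|\ge k_0/2\}|\ge|\Omega|/2$ by the definition of $k_0$. Hence $k_0\le C$ by \eqref{prod}. Choose such a ball $B$ of radius at most $C+1$. With $e$ its center, \eqref{prod} gives \eqref{tail}.
\end{proof}

The following lemma handles sources in $Y_r$ for $r<2$. Inequality \eqref{carl} in its proof is a localized form of the fractional bounds for sublinear powers in \cite{Mir} and \cite[Lemma 3.6]{Kim}.

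\begin{lemma}\label{dual}
Let $1<r<2$, $\theta=2/r-1$ and $\mu=1-\theta$. Let $f\in L^2(\R^n)$ satisfy \eqref{haj}, and let $V\in W^{1,2}(\R^n;\R^d)$. Let $F:\R^d\to\R$ be Lipschitz, with $|F(z)|\le|z|^\mu$ and $|DF(z)|\le|z|^{\mu-1}$. Then
\[
\Bigl|\int_{\R^n}f\,\partial_i\bigl(F(V)\bigr)dx\Bigr|\le C(n,r)\|G\|_{L^r}\|DV\|_{L^2}^\mu .
\]
\end{lemma}

\begin{proof}
Fix a real radial $\phi\in C_c^\infty(B_1)$ with mean zero and $\int_0^\infty|\hat\phi(t\xi)|^2dt/t=1$ for $\xi\ne0$. Put $\phi_t=t^{-n}\phi(\cdot/t)$, and on $\R^n\times(0,\infty)$ set
\[
U(y,t)=t^{-\theta}|\phi_t*f(y)|,\qquad d\mathfrak m=t^\theta\,|\phi_t*\partial_i(F(V))(y)|\,\frac{dy\,dt}t .
\]
By Plancherel's theorem the integral to be estimated is at most $\int U\,d\mathfrak m$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator. By \eqref{haj}, $U(y,t)\le C\mathcal MG(x)$ whenever $|x-y|<t$.

We claim that for every ball $B$ of radius $R$,
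\begin{equation}\label{carl}
\mathfrak m\bigl(B\times(0,R)\bigr)\le C|B|^\theta\Bigl(\int_{2B}|DV|\Bigr)^\mu .
\end{equation}
Write $F(V)=\sum_{j\in\mathbb Z}F_j$ with $F_j=F(V)\zeta(2^{-j}|V|)$, where $\zeta\in C_c^\infty(1/2,2)$ generates a dyadic partition of unity. Let $E_j=2B\cap\{2^{j-1}<|V|<2^{j+1}\}$. Then
\[
a_j:=\int_{2B}|F_j|\le C2^{j\mu}|E_j|,\qquad b_j:=\int_{2B}|DF_j|\le C2^{-j\theta}\int_{E_j}|DV| .
\]
For $t<R$ we have $\int_B|\phi_t*\partial_iF_j|\le C\min\{b_j,a_j/t\}$. Moreover
\[
\int_0^\infty t^\theta\min\{b_j,a_j/t\}\frac{dt}t=Ca_j^\theta b_j^\mu\le C|E_j|^\theta\Bigl(\int_{E_j}|DV|\Bigr)^\mu .
\]
Each point lies in at most two of the sets $E_j$, so H\"older's inequality in $j$ gives \eqref{carl}.

We now use the Carleson embedding \cite{CMS}: $\int U\,d\mathfrak m\le C\int U^*\,\mathcal C\mathfrak m\,dx$. Here $U^*$ is the nontangential maximal function and $\mathcal C\mathfrak m(x)=\sup_{B\ni x}\mathfrak m(B\times(0,R))/|B|$. It yields
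\[
\int U\,d\mathfrak m\le C\int_{\R^n}\mathcal MG\,(\mathcal M|DV|)^\mu\,dx .
\]
Since $\mu r'=2$, H\"older's inequality and the maximal theorem conclude the proof.
\end{proof}

We come to the algebraic inequality. At a point where a $C^2$ map $u$ has $Du\ne0$, put
\[
\omega=\frac{Du}{|Du|},\qquad g=\omega^T\omega,\qquad H_{ij}=\frac{\partial_i\partial_ju}{|Du|}\in\R^N,\qquad\xi=\nabla\log|Du| .
\]
Let $\Phi=\Phi_0=\det(I-\frac23g)^{-1/2}$ if $13/12\le p<3/2$, and $\Phi=1$ otherwise. Since $g\ge0$ has trace one, $1\le\Phi\le\sqrt3$. Let $I_p$ be the closed interval with endpoints $p-1$ and $1$, and set
\[
\eta_0=2\gamma_0(p)-(p-1)\in[0,1/2].
\]

\begin{lemma}\label{algebra}
Let $q\in I_p$, $\eta\ge\eta_0$ and $A=I+(q-1)g$. Then
\[
Q:=|H|^2+(q-1)|\xi|^2+\bigl\langle(\eta-1)\xi+\nabla\log\Phi,A\xi\bigr\rangle\ge c(n,p)\min\{1,\eta-\eta_0\}|H|^2 .
\]
\end{lemma}

\begin{proof}
It suffices to prove $Q\ge0$ for $\eta=\eta_0$. Indeed, this gives $Q\ge(\eta-\eta_0)\min\{1,q\}|\xi|^2$ in general. Also $Q\ge|H|^2-C|\xi||H|\ge\frac12|H|^2-C|\xi|^2$, and a convex combination of the two bounds proves the lemma. So let $\eta=\eta_0$.

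\emph{Step 1: reduction to one direction.} Rotate the coordinates so that $g=\operatorname{diag}(\lambda_j)$ at the given point. The columns $\omega_j$ are then orthogonal, with $|\omega_j|^2=\lambda_j$ and $\sum_j\lambda_j=1$. Define $z_{kj}$ by $\omega_j\cdot H_{jk}=\lambda_j(\xi_k+z_{kj})$, with $z_{kj}=0$ if $\lambda_j=0$. Since $\xi_k=\sum_j\omega_j\cdot H_{jk}$, we have
\[
\sum_j\lambda_jz_{kj}=0,\qquad\partial_kg_{jj}=2\lambda_jz_{kj},\qquad\partial_k\log\Phi=2\sum_j\psi(\lambda_j)\lambda_jz_{kj},
\]
where $\psi(\lambda)=1/(3-2\lambda)$ if $\Phi=\Phi_0$, and $\psi=0$ if $\Phi=1$. By Bessel's inequality and the symmetry of $H$,
\[
|H|^2\ge\sum_k\Bigl(\lambda_k(\xi_k+z_{kk})^2+2\sum_{j\ne k}\lambda_j(\xi_k+z_{kj})^2\Bigr).
\]
Thus $Q\ge\sum_kQ_k$, where $Q_k$ collects the terms with index $k$. Fix $k$ and write
\[
t=\lambda_k,\qquad z_j=z_{kj},\qquad A_k=1-t+qt,\qquad x_j=A_k\bigl(\psi(\lambda_j)-\psi(t)\bigr).
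\]
Using $\sum_j\lambda_jz_j=0$, we find for every $\kappa\in\R$ that
\[
Q_k=\bigl(q(1-t)+\eta A_k\bigr)\xi_k^2+tz_k^2+2\sum_{j\ne k}\lambda_jz_j^2+2\xi_k\Bigl(-t(1+\kappa)z_k+\sum_{j\ne k}\lambda_j(x_j-\kappa)z_j\Bigr).
\]
Completing the squares, $Q_k\ge0$ as soon as some $\kappa$ satisfies
\begin{equation}\label{R}
R(\kappa):=t(1+\kappa)^2+\frac12\sum_{j\ne k}\lambda_j(x_j-\kappa)^2\le(q+\eta)(1-t)+\eta qt .
\end{equation}
If $t=1$ we take $\kappa=-1$. From now on $t<1$.

\emph{Step 2: the case $\Phi=1$.} Here $x_j=0$ and $\min R=t(1-t)/(1+t)$. If $p\ge3/2$, then $q\ge1/2$ and \eqref{R} holds. If $p<13/12$, it is enough to consider $q=p-1$, because the right side of \eqref{R} increases with $q$. With $Y=t/(1-t)$, inequality \eqref{R} follows from
\[
\frac Y{1+2Y}-\eta qY\le\frac12\bigl(1-\sqrt{\eta q}\bigr)^2=q+\eta .
\]
The inequality is obtained by maximizing in $Y$. The equality holds because $\eta=1-h(p)$ means $\sqrt\eta=(\sqrt2(1-q)-\sqrt q)/(2-q)$.

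\emph{Step 3: the case $\Phi=\Phi_0$.} Now $1/12\le q\le1$ and $q+\eta\ge1/3$. Since $0\le\lambda_j\le1-t$ for $j\ne k$, we have $x_-\le x_j\le x_+$, where
\[
x_-=A_k\Bigl(\frac13-\frac1{3-2t}\Bigr),\qquad x_+=A_k\Bigl(\frac1{1+2t}-\frac1{3-2t}\Bigr).
\]
As $0<A_k\le1$, both numbers lie in $[-\frac23,\frac23]$, and $x_+-x_-\le\frac23$. Let $\bar x$ be their midpoint, and define $\kappa_*$ by
\[
1+\kappa_*=\frac{(1-t)(1+x_+)}{1+t},\qquad\text{so that}\qquad x_+-\kappa_*=\frac{2t(1+x_+)}{1+t}.
\]

If $\kappa_*>\bar x$, then $x_+-\kappa_*<\frac13$, and \eqref{R} follows from
\[
R(\bar x)\le t(1+\kappa_*)^2+\frac{1-t}{18}=\frac{(1-t)^2(1+x_+)}{2(1+t)}(x_+-\kappa_*)+\frac{1-t}{18}\le\Bigl(\frac5{18}+\frac1{18}\Bigr)(1-t).
\]

If $\kappa_*\le\bar x$, then $|x_j-\kappa_*|\le x_+-\kappa_*$, so $R(\kappa_*)\le\frac{t(1-t)}{1+t}(1+x_+)^2$. It remains to prove
\begin{equation}\label{one}
\frac t{1+t}(1+x_+)^2\le q+\eta+\frac{\eta qt}{1-t}.
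\end{equation}
Write $x_+=\vartheta y$, where
\[
y=\frac{2(1-2t)}{3(1+2t)},\qquad\vartheta=1+\frac{(3q-1)t}{3-2t}>0 .
\]
The key identity is
\begin{equation}\label{key}
\frac13-\frac t{1+t}(1+y)^2=\frac{(2t-1)^2(2t+3)}{9(1+t)(1+2t)^2}\ge0 .
\end{equation}
If $x_+\le y$, it gives \eqref{one} at once. Otherwise one of two cases occurs.

(i) $q>1/3$ and $t<1/2$. Then $1<\vartheta\le1+(3q-1)/4\le\sqrt{3q}$ and $1+x_+\le\vartheta(1+y)$. By \eqref{key}, the left side of \eqref{one} is at most $q$.

(ii) $q<1/3$ and $t>1/2$. Then $y<x_+<0$, so $(1+x_+)^2\le(1+y)^2+2(1-\vartheta)|y|$. Also $1-3q\le3\eta$. By \eqref{key}, the left side of \eqref{one} exceeds $1/3$ by at most
\[
\frac t{1+t}\cdot\frac{4\eta t(2t-1)}{(3-2t)(1+2t)}\le\frac23\,\eta t(2t-1)\le\frac{\eta t}{12(1-t)}\le\frac{\eta qt}{1-t}.
\]
Here we used $(3-2t)(1+2t)\ge3$ and $(2t-1)(1-t)\le1/8$. This proves \eqref{one}.
\end{proof}

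\section{Second order estimates}\label{second}

We start from an integral inequality for a regularized operator. For $\varepsilon\in(0,1)$, choose $\zeta_\varepsilon\in C_c^\infty(0,\infty)$ with $0\le\zeta_\varepsilon\le1$ and $\zeta_\varepsilon=1$ on $[\varepsilon,1/\varepsilon]$, and put
\[
a_\varepsilon(t)=\exp\Bigl((p-2)\int_1^t\zeta_\varepsilon(\tau)\frac{d\tau}\tau\Bigr).
\]
Then $a_\varepsilon(t)=t^{p-2}$ on $[\varepsilon,1/\varepsilon]$, the function $a_\varepsilon$ is constant near $0$ and near $\infty$, and
\[
q_\varepsilon(t):=1+ta_\varepsilon'(t)/a_\varepsilon(t)\in I_p .
\]
For $r\ge1$ and $M>0$, let $\chi(s)=\min\{s^{r-1},Ms\}$. If $r>2$, we take $M$ so large that $q_\varepsilon(t)=1$ whenever $(ta_\varepsilon(t))^{r-2}\ge M$. Given a map $u$, define
\[
S=a_\varepsilon(|Du|)Du,\qquad s=|S|,\qquad\Psi=\chi(s)\,\Phi\,\omega,\qquad V=\sqrt{s\chi(s)}\,\omega,
\]
with $\Psi=V=0$ where $Du=0$. All of these are Lipschitz functions of $Du$.

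Put $\mu=2(r-1)/r$. Since $\chi(s)\le s^{r-1}$, we have $\chi(s)\le|V|^\mu$. Hence $\Psi=F(V)$ for a Lipschitz map $F$ satisfying
\begin{equation}\label{F}
|F(z)|\le C|z|^\mu,\qquad|DF(z)|\le C|z|^{\mu-1},
\end{equation}
with $C$ independent of $\varepsilon$ and $M$.

\begin{theorem}\label{apriori}
Let $\Omega$ be a bounded smooth domain, and let $u\in W^{2,2}(\Omega)$ satisfy one of the conditions \eqref{bc}. Set
\[
J=\int_\Omega\dv S\cdot\dv\Psi\,dx+C(n)\int_{\partial\Omega}|\mathcal B|\,|V|^2\dH,
\]
where the boundary integral is omitted if $\Omega$ is convex.
\begin{itemize}
\item[(a)] If $r=2\gamma/(p-1)$ with $\gamma>\gamma_0(p)$, then $c\int_\Omega|DV|^2dx\le J$.
\item[(b)] If $r=1$ and $p\ge4/3$, then $cM\int_{\{Ms<1\}}|DS|^2dx\le J$.
\end{itemize}
The constant $c>0$ depends only on $n,N,p,r$.
\end{theorem}

\begin{proof}
Assume first that $u\in C^\infty(\overline\Omega)$. Put $q=q_\varepsilon(|Du|)$ and $\eta=q\,s\chi'(s)/\chi(s)$. Where $Du\ne0$,
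\[
\partial_lS_i=s\bigl(H_{il}+(q-1)\xi_l\omega_i\bigr),\qquad\partial_i\Psi_l=\chi\Phi\Bigl(H_{il}+\bigl((\eta-1)\xi_i+\partial_i\log\Phi\bigr)\omega_l\Bigr).
\]
At the corner of $\chi$ either value of $\eta$ can be used, because $\xi=0$ a.e.\ on that level set of $s$. Therefore
\begin{equation}\label{point}
\sum_{i,l}\partial_i\Psi_l\cdot\partial_lS_i=s\chi\Phi\,Q,
\end{equation}
with $Q$ as in Lemma~\ref{algebra}. On $\{Du=0\}$ all the derivatives involved vanish a.e.

The ratio $s\chi'/\chi$ equals $r-1$ or $1$. In case (a) there are three possibilities.
\begin{itemize}
\item If $p\ge2$, then $\eta\ge\min\{1,r-1\}$ and $\eta_0=0$.
\item If $p<2$ and $s\chi'/\chi\ge r-1$, then $\eta-\eta_0\ge2(\gamma-\gamma_0)$.
\item Otherwise $r>2$ and $s\chi'/\chi=1$, so $\eta=q=1$ by the choice of $M$.
\end{itemize}
By Lemma~\ref{algebra}, the expression \eqref{point} is at least $cs\chi|H|^2\ge c|DV|^2$. In case (b) we have $\eta_0=0$, so \eqref{point} is nonnegative. On $\{Ms<1\}$, where $\eta=q$, it is at least $cM|DS|^2$.

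The Lipschitz field $X_i=\sum_l\Psi_l\cdot\partial_lS_i-\Psi_i\cdot\dv S$ satisfies
\[
\dv X=\sum_{i,l}\partial_i\Psi_l\cdot\partial_lS_i-\dv\Psi\cdot\dv S .
\]
Since $\Psi$ is a scalar multiple of $S$, on $\partial\Omega$ we have
\[
X\cdot\nu=\frac{\chi\Phi}s\sum_{W}\Bigl(\bigl((W\cdot\nabla)W\bigr)\cdot\nu-(W\cdot\nu)\dv W\Bigr),
\]
where $W$ runs over the rows of $S$. In the Dirichlet case $W$ is normal to $\partial\Omega$, and the summand equals $-|W|^2\tr\mathcal B$. In the Neumann case $W$ is tangential, and the summand equals $-\mathcal B(W,W)$. Thus $X\cdot\nu\le C(n)|\mathcal B||V|^2$, and $X\cdot\nu\le0$ if $\Omega$ is convex. The divergence theorem gives (a) and (b).

Now let $u\in W^{2,2}(\Omega)$. Solving Poisson problems with smooth data converging to $\Delta u$, we obtain $u_k\in C^\infty(\overline\Omega)$ with the same boundary condition and $u_k\to u$ in $W^{2,2}$. The corresponding fields $S$ converge strongly in $W^{1,2}$. The fields $\Psi$ and $V$ converge weakly in $W^{1,2}$, and their traces converge in $L^2$. So $J$ converges, and both inequalities persist by lower semicontinuity.
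\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Omega_m$ be as in Lemma~\ref{approx}. Let $f_m$ be a mollification of $f$ at a scale smaller than $\operatorname{dist}(\Omega,\partial\Omega_m)$. Then $f_m\in C_c^\infty(\Omega_m)$, $\|f_m\|_{Y_r}\le\|f\|_{Y_r}$, and $f_m\to f$ in $L^{p_*}$. In the Neumann case $f_m$ has mean zero.

\emph{Step 1: the regularized problem.} Let $u_\varepsilon$ solve $-\dv(a_\varepsilon(|Du_\varepsilon|)Du_\varepsilon)=f_m$ in $\Omega_m$ with the given boundary condition, and let $S_\varepsilon$ be its stress. This system is uniformly elliptic, so $u_\varepsilon\in W^{2,2}(\Omega_m)$ by difference quotients (compare the proofs of Theorems 2.1 and 2.4 in \cite{CM14}).

Fix $\delta>0$. By Lemmas~\ref{trace} and~\ref{approx}, if $c_0$ is small enough in terms of $\delta$, then for all large $m$
\begin{equation}\label{absorb}
\int_{\partial\Omega_m}|\mathcal B|v^2\dH\le\delta\int_{\Omega_m}|\nabla v|^2dx+C\int_{\Omega_m}v^2dx,
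\end{equation}
with $C$ independent of $m$. For $\delta=\delta(n,N,p,r)$ small, Theorem~\ref{apriori}(a) gives
\[
\|V\|_{W^{1,2}}^2\le C\Bigl|\int_{\Omega_m}f_m\cdot\dv\Psi\,dx\Bigr|+C\|V\|_{L^2}^2,
\]
where all norms of $V$ are taken on $\Omega_m$.

We claim that the integral on the right is at most $C\|f\|_{Y_r}\|V\|_{W^{1,2}}^\mu$. If $r<2$, extend $V$ to $\R^n$ and apply Lemma~\ref{dual}, using \eqref{F} and $\operatorname{supp}f_m\subset\Omega_m$. If $r\ge2$, use $|\dv\Psi|\le C|V|^{\mu-1}|DV|$ together with the H\"older and Sobolev inequalities. For $n\ge3$ the exponents match because
\[
\frac{n+r-2}{nr}+(\mu-1)\frac{n-2}{2n}+\frac12=1 .
\]

Next, $|V|^{2/r}\le|S_\varepsilon|$. Interpolation and the Sobolev inequality therefore give, for every $\delta'>0$,
\[
\|V\|_{L^2}^2\le\delta'\|V\|_{W^{1,2}}^2+C(\delta')\|S_\varepsilon\|_{L^1}^r .
\]
Since $2/(2-\mu)=r$, Young's inequality yields $\|V\|_{W^{1,2}}^2\le C(\|f\|_{Y_r}+\|S_\varepsilon\|_{L^1})^r$. Letting $M\to\infty$,
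\begin{equation}\label{unif}
\bigl\||S_\varepsilon|^{r/2-1}S_\varepsilon\bigr\|_{W^{1,2}(\Omega_m)}^2\le C\bigl(\|f\|_{Y_r}+\|S_\varepsilon\|_{L^1(\Omega_m)}\bigr)^r,
\end{equation}
with $C$ independent of $\varepsilon$ and $m$.

\emph{Step 2: the limit $\varepsilon\to0$.} Let $p_-=\min\{p,2\}$ and $p_+=\max\{p,2\}$. For $t\ge1$ we have $t^{p_--1}\le ta_\varepsilon(t)\le t^{p_+-1}$. Testing with $u_\varepsilon$ shows that, for fixed $m$, the energies $\int S_\varepsilon:Du_\varepsilon$ are bounded. It also shows that $u_\varepsilon$ is bounded in $W^{1,p_-}$ and $S_\varepsilon$ in $L^{(p_+)'}$.

By \eqref{unif} and Rellich's theorem, along a sequence $\varepsilon\to0$ the fields $S_\varepsilon$ converge a.e., and hence so do the gradients $Du_\varepsilon$. Both therefore converge in $L^1$. The limit $u_m$ of $u_\varepsilon$ belongs to $W^{1,p}$ by Fatou's lemma, and it is the weak solution of \eqref{sys}--\eqref{bc} in $\Omega_m$ with source $f_m$. Its stress $\sigma_m$ satisfies \eqref{unif}.

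\emph{Step 3: the limit $m\to\infty$.} Testing with $u_m$ bounds $\|u_m\|_{W^{1,p}(\Omega_m)}$ uniformly. In particular $\int_{\Omega_m\setminus\Omega}|\sigma_m|\to0$. As in Step 2, along a subsequence $u_m\rightharpoonup v$ in $W^{1,p}(\Omega)$ and $\sigma_m\to|Dv|^{p-2}Dv$ in $L^1(\Omega)$.

In the Dirichlet case the zero extensions of $u_m$ converge to a map that vanishes a.e.\ outside $\Omega$, so $v\in W^{1,p}_0(\Omega)$. We pass to the limit in the weak formulation, with test functions in $C_c^\infty(\Omega)$ in the Dirichlet case and in $C_c^\infty(\R^n)$ in the Neumann case. By uniqueness, $Dv=Du$. Since $|\sigma|^{r/2-1}\sigma=|Du|^{\gamma-1}Du$, we obtain \eqref{goal} and
\begin{equation}\label{almost}
\bigl\||Du|^{\gamma-1}Du\bigr\|_{W^{1,2}(\Omega)}^2\le C\bigl(\|f\|_{Y_r}+\|\sigma\|_{L^1(\Omega)}\bigr)^r .
\end{equation}

\emph{Step 4: the lower order term.} Splitting $\Omega$ at the level $|\sigma|=T\|f\|_{L^1}$ and using Lemma~\ref{weakL1},
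\[
\|\sigma\|_{L^1}\le T|\Omega|\,\|f\|_{L^1}+(C/T)^{1-1/r}\|\sigma\|_{L^r}.
\]
The left side of \eqref{almost} dominates $\|\sigma\|_{L^r}^r$. Taking $T$ large and absorbing, we get \eqref{est}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{convex}]
Choose the domains $\Omega_m$ convex. Then Theorem~\ref{apriori} has no boundary term, so \eqref{absorb} is not needed. The rest of the proof is unchanged.
\end{proof}

\section{Integrability of the inverse of the gradient}\label{inverse}

\begin{proof}[Proof of Theorem~\ref{endpoint}]
We keep the notation of the proof of Theorem~\ref{main}. That proof, with $r=2$, gives $\sigma\in W^{1,2}(\Omega)$ and
\begin{equation}\label{stress}
\limsup_{m\to\infty}\limsup_{\varepsilon\to0}\|S_\varepsilon\|_{W^{1,2}(\Omega_m)}\le C\|f\|_{L^2}
\end{equation}
along the sequences chosen there.

Apply Theorem~\ref{apriori}(b) to $u_\varepsilon$ with $M=1/\lambda$. Now $|\Psi|\le\sqrt3$ and $|V|^2\le|S_\varepsilon|$. Since $f_m$ has compact support in $\Omega_m$,
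\[
\int_{\Omega_m}\dv S_\varepsilon\cdot\dv\Psi\,dx=\int_{\Omega_m}Df_m:\Psi\,dx\le C\|f\|_{BV(\Omega)} .
\]
In the nonconvex case, use the Cauchy--Schwarz inequality and apply \eqref{absorb} to $v=1$ and to $v=|S_\varepsilon|$. This gives
\[
\int_{\partial\Omega_m}|\mathcal B||S_\varepsilon|\dH\le C\|S_\varepsilon\|_{W^{1,2}(\Omega_m)} .
\]
Hence, in both cases,
\[
\int_{\{|S_\varepsilon|<\lambda\}}|DS_\varepsilon|^2dx\le C\lambda\bigl(\|f\|_{BV(\Omega)}+\|S_\varepsilon\|_{W^{1,2}(\Omega_m)}\bigr).
\]

Along a diagonal sequence, $S_\varepsilon\to\sigma$ a.e.\ and weakly in $W^{1,2}(\Omega)$. So $1_{\{|S_\varepsilon|<\lambda\}}DS_\varepsilon\rightharpoonup D\sigma$ in $L^2(\{|\sigma|<\lambda\})$, and \eqref{level} follows from \eqref{stress}.

Finally, $|f|^2\le n|D\sigma|^2$ a.e. If $|f|\ge\tau$, then \eqref{level} at the level $\lambda^{p-1}$ gives $|\{|Du|<\lambda\}|\le C(f,\tau)\lambda^{p-1}$.
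\end{proof}

\section{Sharpness}\label{sharp}

\subsection*{The exponent and the source}
Let $\Omega=B_3$, and let $\Sigma\in C^1[0,3]$ vanish near both endpoints. Let $u=U(|x|)e_1$, where $|U'|^{p-2}U'=\Sigma$ and $U(3)=0$. Then $u$ satisfies both conditions \eqref{bc}, and it solves \eqref{sys} with
\[
f=-\Bigl(\Sigma'(\rho)+\frac{n-1}\rho\Sigma(\rho)\Bigr)e_1,\qquad\rho=|x| .
\]
Property \eqref{goal} requires $\int_{\{\Sigma\ne0\}}|\Sigma|^{r-2}|\Sigma'|^2d\rho<\infty$.

(i) Let $\Sigma$ be smooth with a simple zero. Then $f$ is smooth and the integral diverges for $r\le1$. This is the well-known obstruction at $\gamma\le(p-1)/2$. It also shows that the factor $\lambda$ in \eqref{level} is optimal.

(ii) Let $1<r<2$. Take a smooth $1$-periodic $\varphi\not\equiv0$ vanishing near the integers, and put $\delta_k=2^{-k^2}$. Define
\[
\Sigma(\rho)=2^{k/r}\delta_k^{1+\theta}\varphi(\rho/\delta_k)\quad\text{on }[1+2^{-k},1+2^{1-k}],\quad k\ge1,
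\]
and $\Sigma=0$ elsewhere. Since $r(1+\theta)=2$, every interval contributes the same positive amount to the integral, so \eqref{goal} fails. Yet $f\in C^{0,\theta'}$ for every $\theta'<\theta$. Moreover \eqref{haj} holds with $G=C2^{k/r}$ on the $k$-th shell and $G=0$ elsewhere, and $G\in L^b$ for every $b<r$. So neither exponent in the definition of $Y_r$ can be lowered.

(iii) Let $r\ge2$, and replace a fixed smooth $\Sigma$ by $\Sigma(\rho/\delta)$ with $\delta\to0$. An estimate \eqref{est} with $L^\ell$ in place of $Y_r$ would give $\delta^{n-2}\le C\delta^{r(n/\ell-1)}$. This forces $\ell\ge nr/(n+r-2)$.

\subsection*{The threshold $4/3$}
A test field $\Psi(Du)$ that is homogeneous of degree $\eta$ corresponds to $2\gamma=p-1+\eta$. The full range therefore needs arbitrarily small $\eta>0$, and this is impossible below $4/3$. The next statement limits the method only; it is not a counterexample to \eqref{goal}.

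\begin{proposition}\label{barrier}
Let $1<p<4/3$. Let $\Psi\in C^1(\R^{N\times n}\setminus\{0\};\R^{N\times n})$ be positively homogeneous of degree $\eta\ge0$. Suppose that
\[
\sum_{i,l}\partial_i\bigl(\Psi_l(Du)\bigr)\cdot\partial_l\sigma_i>0
\]
for every smooth map $u$, at every point where $Du\ne0$ and $D^2u\ne0$. Then $\eta>(p-1)(4-3p)/p$.
\end{proposition}

\begin{proof}
The hypothesis is preserved by averaging, so we may assume that $\Psi$ is $O(N)\times O(n)$-equivariant. Let $P$ have the identity as its upper left $2\times2$ block and zeros elsewhere. By equivariance, $\Psi(P)=KP$ for some $K\in\R$. On that block, $D\Psi(P)$ multiplies $P$ by $\eta K$, antisymmetric matrices by $K$, and symmetric trace-free matrices by some $E\in\R$.

Put $q=p-1$. Consider a quadratic map with $Du=P$ at the origin, whose only nonzero second derivatives are given in that block by
\[
\partial_1Du=\begin{pmatrix}1+z&0\\0&1-z\end{pmatrix},\qquad\partial_2Du=\begin{pmatrix}0&y-z\\1-z&0\end{pmatrix}.
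\]
Then $\partial_1\sigma=|P|^{p-2}\operatorname{diag}(q+z,q-z)$ and $\partial_2\sigma=|P|^{p-2}\partial_2Du$. The sum in the hypothesis equals $|P|^{p-2}$ times
\[
K\Bigl(\eta p+\frac{(1-y)(q-y)}2\Bigr)+E\Bigl(4z^2-2z(1+y)+\frac{(1+y)(q+y)}2\Bigr).
\]
The coefficient of $E$ vanishes at $(y,z)=(-1,0)$ and at $(y,z)=(1-2q,(1-q)/2)$. The first choice gives $K>0$. The second gives $\eta p>q(1-3q)$.
\end{proof}

\end{document}
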